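\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\p}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ind}[1]{\mathbb{I}\{#1\}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\fn}[1]{\|#1\|_{\rm F}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\bs}{\bar\sigma}

\title{Error Exponents of Spectral Clustering\\ down to the Kesten--Stigum Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
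The error exponent of spectral clustering in sparse stochastic block models is known when the number of communities is fixed. We determine it, with its leading constant, for any number of communities of comparable sizes and any Kesten--Stigum ratio $\kappa$ bounded away from one from above. When $\kappa\to\infty$, the known formula remains valid. When $\kappa$ is bounded, a different formula takes over. For $k$ equal communities with $p/q\to1$, the expected error is $\exp(-(1+o(1))k(\kappa-1)/4)$, whereas an oracle attains $\exp(-(1+o(1))k\kappa/4)$. Degrees may diverge arbitrarily slowly, and the bounds have no additive remainder. The proofs rest on a moment bound for rows of the resolvent and on an analysis of $k$-means that loses no factor of $k$.
\end{abstract}

\section{Introduction}
Spectral clustering embeds the nodes of a network by the leading eigenvectors of its adjacency matrix and applies $k$-means to the embedded points. Under the Stochastic Block Model (SBM), the classical analysis \cite{LR} bounds its error by a negative power of the signal-to-noise ratio. The true error is much smaller. Abbe, Fan, Wang and Zhong \cite{AFWZ} obtained an exponential rate for two equal communities and logarithmic degrees. Zhang \cite{Zhang} then found the exact exponent in sparse networks.

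To state that result, consider $n$ nodes in $k\geq2$ communities of sizes $n_1,\dots,n_k$, with edge probability $p$ inside communities and $q<p$ between them. Let
\begin{equation}\label{eq:J}
F_{ab}(t):=(n_a-n_b)t\frac{p+q}{2}-n_a\log(1-q+qe^t)-n_b\log(1-p+pe^{-t}),
\end{equation}
and $J_{\min}:=\min_{a\neq b}\sup_{t>0}F_{ab}(t)$. Suppose that $k$ is constant, the sizes are comparable, $q\asymp p\le1/10$, and $n(p-q)^2/p\to\infty$. Then by \cite{Zhang}, the expected proportion of errors $\E\ell(\hat z,z^*)$ is $\exp(-(1+o(1))J_{\min})$, up to an additive $2n^{-3}$.

The restriction to constant $k$ is attributed in \cite{Zhang} to the method of proof. Even the preliminary polynomial bound there needs $n(p-q)^2/(k^3p)$ to be large. Yet informative eigenvalues leave the bulk of the spectrum as soon as $n(p-q)^2/(k^2p)$ exceeds a constant \cite{NN}. Two questions arise: \emph{For how many communities is $J_{\min}$ the right exponent? What replaces it beyond that point?}

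We answer both questions above the spectral threshold. Let $m:=\min_an_a$, let $\sigma^2:=\max_a\{n_ap(1-p)+(n-n_a)q(1-q)\}$, and define
\[
\nu:=\frac{m(p-q)^2}{p},\qquad \kappa_a:=\frac{n_a^2(p-q)^2}{\sigma^2},\qquad \kappa:=\min_a\kappa_a,\qquad w_a:=\Big(1+\frac1{\kappa_a}\Big)^2\Big(1-\frac1{\kappa_a}\Big).
\]
We call $\kappa$ the Kesten--Stigum ratio; the threshold is $\kappa=1$. The quantity $\nu$ is the order of the exponent. Condition (T), given in Section \ref{sec:alg}, concerns only the level at which the algorithm removes high-degree nodes.

\begin{theorem}\label{thm:main}
Let $k$ depend on $n$ in any way. Assume that the community sizes are of the same order, $0<q<p$, $p/q=O(1)$, $\limsup p<1$, $\nu\to\infty$, and (T) holds. If $\liminf\kappa>1$, then
\[
\E\ell(\hat z,z^*)=\exp\big(-(1+o(1))J^\star_{\min}\big),
\]
where $J^\star_{\min}:=\min_{a\neq b}\max_{t>0}F^\star_{ab}(t)$ and
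\begin{align}
F^\star_{ab}(t):={}&(w_an_a-w_bn_b)t\frac{p+q}{2}-n_a\log(1-q+qe^{w_at})-n_b\log(1-p+pe^{-w_bt})\nonumber\\
&-\frac{q(1-q)t^2}{2}\Big(\frac{w_a^2n_a}{\kappa_a-1}+\frac{w_b^2n_b}{\kappa_b-1}\Big).\label{eq:Jstar}
\end{align}
If $\kappa\to\infty$, then $J^\star_{\min}=(1+o(1))J_{\min}$.
\end{theorem}

For constant $k$ we have $\kappa\asymp\nu$, so Theorem \ref{thm:main} contains Theorem 1 of \cite{Zhang} and removes its additive term. In general $\kappa\asymp n(p-q)^2/(k^2p)$, so $k$ may be as large as a constant multiple of $\sqrt{n(p-q)^2/p}$. In dense networks this is of order $\sqrt n$. For equal sizes, the formula $J_{\min}$ is correct if and only if $\kappa\to\infty$ (Corollary \ref{cor:equal}).

The closest work is \cite{Zhang}. More recently, Zhou \cite{Zhou} attained the oracle risk up to a constant by a likelihood-ratio refinement of the spectral embedding. Liu, Wang and Yue \cite{LWY} attained the Chernoff exponent by spectrally initialized variational EM. Both allow general connectivity matrices, but they fix $k$ and analyze other algorithms. For growing $k$, the minimax rate is given in \cite{ZZ}. Semidefinite programs have exponential error bounds with unspecified constants when $\kappa$ is large \cite{FC,GV}; see \cite{GFL} for their exponents with logarithmically many communities. The location and overlap of outlier eigenvectors near the threshold are classical for finite rank \cite{BGN}, and their entries have Gaussian fluctuations in dense spiked models \cite{LCC,CK}. Here we need large deviations of these entries, with growing rank and sparse noise.

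Our main tool is a bound on moments of order $\nu$ for the rows of a resolvent (Theorem \ref{thm:moment}). It has no factor of $k$ or $\log n$, and it holds at any fixed relative distance from the noise spectrum. The use of moments whose order matches the signal strength comes from \cite{AFW}. The conditioning that decouples a node from the trimming step comes from \cite{Zhang}. Our comparison of partitions in the $k$-means step follows the decomposition in \cite{GV}.

The contributions are as follows.
\begin{enumerate}
\item We find the exponent for bounded $\kappa>1$. Spectral clustering is still consistent there, but its exponent is no longer that of the oracle.
\item We extend the formula $J_{\min}$ from constant $k$ to $\kappa\to\infty$. In this range we also allow very unequal sizes and, for the upper bound, any ratio $p/q$.
\item We remove the additive remainder, so the exponent is identified even when it far exceeds $\log n$.
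\end{enumerate}
We prove nothing for $\kappa\le1$. As in \cite{Zhang}, $k$-means is solved exactly. Unlike \cite{Zhang}, we give no rate for the $o(1)$ terms.

\paragraph{Organization.} Section \ref{sec:pre} describes the model and the algorithm and gives preliminary results. Section \ref{sec:main} states the main results, and Section \ref{sec:proofs} proves them. The appendices prove the preliminary results and collect auxiliary inequalities.

\paragraph{Notation.} For a matrix $Y$, $Y_i$ is its $i$th row and $Y_B$ is the submatrix of rows in $B$. We write $\norm{\cdot}$ for the Euclidean and operator norms, $\fn{\cdot}$ for the Frobenius norm, and $\norm{Y}_{L^r}:=(\E\norm{Y}^r)^{1/r}$. Error terms in matrix identities refer to the operator norm. The vectors $e_a$ form the standard basis. Positive constants $c,C$ do not depend on $n$. An event is \emph{negligible} if, for every fixed $K$, its probability is at most $e^{-K\nu}$ for large $n$. We pass to subsequences freely.

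\section{Preliminaries}\label{sec:pre}
\subsection{Community Detection and Stochastic Block Models}
Let $z^*\in[k]^n$ be the labels, $C_a:=\{i:z_i^*=a\}$, and let $\one_a$ be the indicator vector of $C_a$. Put $P_{ij}:=p$ if $z_i^*=z_j^*$ and $P_{ij}:=q$ otherwise. The adjacency matrix $A$ is symmetric with zero diagonal and independent entries $A_{ij}\sim\text{Bernoulli}(P_{ij})$, $i<j$. The loss is
\[
\ell(z,z^*):=\min_\pi\frac1n\sum_i\ind{z_i\neq\pi(z_i^*)},
\]
where $\pi$ runs over permutations of $[k]$. Let $m_2$ and $n_{\max}$ be the second smallest and the largest community size. Set
\[
\gamma_a:=n_a(p-q),\qquad\gamma:=m(p-q),\qquad d:=\max_i\sum_jP_{ij},\qquad\Delta:=\gamma/\sqrt m=\sqrt{p\nu}.
\]
Let $V\in\R^{n\times k}$ have columns $\one_a/\sqrt{n_a}$. Then $P=V\Gamma V^T$, where $\Gamma:=\Gamma_0+q\,\mathbf{s}\mathbf{s}^T$, $\Gamma_0:=\operatorname{diag}(\gamma_a)$ and $\mathbf{s}:=(\sqrt{n_a})_a$.

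We always assume $\limsup p<1$, and work in a strong-signal regime or a critical regime:
\begin{itemize}
\item[(S)] $0\le q<p$, $\kappa\to\infty$, $\log k=o(\nu)$, and $m_2=O(m)$.
\item[(C)] $0<q<p$, $p/q=O(1)$, $n_{\max}=O(m)$, $\nu\to\infty$, and $\kappa\to\kappa_0\in(1,\infty)$.
\end{itemize}
In both, $\gamma^2=mp\nu$ and $\nu\le\gamma\le mp\le n_{\max}p\le d\asymp\sigma^2=O(\gamma^2)$. It follows that $\nu\to\infty$, $n_{\max}/m=O(\nu)$, and
\begin{equation}\label{eq:facts}
n/m=e^{o(\nu)},\qquad n_{\max}p=o(\gamma^2),\qquad kq\le d/m=O(\Delta^2).
\end{equation}
The last bound gives $k=O(\nu)$ when $p/q=O(1)$, so $\log k=o(\nu)$ is then automatic. Under (C) we have $k\asymp\nu$, $d\asymp\gamma^2\geq\nu^2$ and $\sigma^2\sim nq(1-q)$.

\subsection{Spectral Clustering}\label{sec:alg}
We study Algorithm 1 of \cite{Zhang}, with a general trimming level $\tau\le\infty$.
\begin{enumerate}
\item Let $d_i:=\sum_jA_{ij}$ and $T:=\{i:d_i<\tau\}$. Let $D$ be the coordinate projection onto $T$, and put $\tilde A:=DAD$.
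\item Let $\Lambda:=\operatorname{diag}(\lambda_1,\dots,\lambda_k)$ contain the $k$ largest eigenvalues of $\tilde A$, and let $U\in\R^{n\times k}$ contain corresponding orthonormal eigenvectors.
\item Output any minimizer $(\hat z,\hat\theta_1,\dots,\hat\theta_k)$ of $\sum_i\norm{(U\Lambda)_i-\theta_{z_i}}^2$.
\end{enumerate}
Write $\omega(x):=x+\sigma^2/x$. Condition (T) has two parts. The first says that few nodes are removed. The second says that high-degree nodes do not hide the signal.
\begin{itemize}
\item[(T1)] Either $\tau\geq10d/(1-p)$, or $\liminf\tau/d>1$ and $d/\nu\to\infty$.
\item[(T2)] Either $\log n=o(\gamma^2)$, or $\tau=o(\gamma^2)$, or $\tau=O(d)$ and $\limsup2\sqrt\tau/\omega(\gamma)<1$.
\end{itemize}
It is enough that every subsequence has a further subsequence satisfying these conditions.

The choice $\tau=20np$ of \cite{Zhang} satisfies (T) in the setting of Theorem \ref{thm:main} if $p\le1/2$ and one of the following holds: $\kappa\to\infty$, $np/\log n\to\infty$, or $\gamma^2\geq81np$. If $\log n=o(\gamma^2)$, no trimming is needed. Under (C), $\tau=(1+\epsilon)d$ satisfies (T) at every sparsity level when $\epsilon=\epsilon(\kappa_0)$ is small. Indeed, $\omega(\gamma)>2\sigma$, and $\sigma^2\sim d$ when $\gamma^2=O(\log n)$.

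\subsection{Concentration and the $k$-means Step}
Put $E:=A-\E A$ and $H:=D(A-P)D$, so that $\tilde A=H+DPD$. Let $S$ be the set of nodes that are trimmed or adjacent to a trimmed node.

\begin{lemma}\label{lem:event}
Assume (T), and (S) or (C). Then $\max_i\p(d_i\geq\tau-1)\le e^{-cd}$. There is a deterministic $\bs$, with $\bs=o(\gamma)$ under (S) and $2\sigma+c\gamma\le\bs\le\omega(\gamma)-c\gamma$ under (C), such that
\[
\F:=\{\norm{H}\le\bs,\ |S|\le m/d^2\}
\]
satisfies $\p(\F^c)+\max_i\p(i\in S)\le e^{-2J_{\min}}$ for large $n$. Under (C), the events $\F^c$ and $\{i\in S\}$ are negligible.
\end{lemma}

The usual analysis of $k$-means compares the cost of merging two communities with the total squared noise, which loses a factor $k$. The next deterministic lemma avoids this loss.

\begin{lemma}\label{lem:kmeans}
Let $X$ be a matrix with $n$ rows, let $\mu_a$ be the mean of its rows in $C_a$, and put $N_i:=X_i-\mu_{z_i^*}$. Suppose that $\norm{\mu_a-\mu_b}\geq\Delta_0>0$ for $a\neq b$, and that for some $L\geq2$ and $y\in[0,\infty)^n$,
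\begin{itemize}
\item[(a)] $4\max_{|B|\le Ln_{\max}}\norm{N_B}^2+2\norm{N}^2/(L-1)\le m\Delta_0^2/4$;
\item[(b)] $\ip{N_i}{\mu_a-\mu_b}\le(\Delta_0/16+y_i)\norm{\mu_a-\mu_b}$ for all $i,a,b$, and $\norm{y}^2\le m\Delta_0^2/300$.
\end{itemize}
Then, after relabeling, every $k$-means solution for $X$ misclassifies fewer than $m/2$ nodes and satisfies $\max_a\norm{\hat\theta_a-\mu_a}\le C\norm{y}/\sqrt m$.
\end{lemma}

\subsection{Oracle Analysis and Exponents}
An oracle that knows the population eigenvectors prefers $a$ to the true label $b$ of node $i$ when $\Sigma_{ab}:=E_i(\one_a-\one_b)$ exceeds $x_{ab}:=(\gamma_a+\gamma_b)/2$. We need its error probability under a small change of the threshold.

\begin{lemma}\label{lem:oracle}
Under (S) or (C), $J_{\min}\asymp\nu$ and $J_{\min}\le d/(1-p)$. For any sequence $\epsilon_n\to0$,
\[
\max_{a\neq b}\p\big(\Sigma_{ab}\geq(1+\epsilon_n)x_{ab}\big)\le e^{-(1-o(1))J_{\min}}.
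\]
The left side is also at least $e^{-(1+o(1))J_{\min}}$ if $p/q=O(1)$ or $\liminf m_2/m>1$.
\end{lemma}

The two changes in \eqref{eq:Jstar} have a simple explanation, which Section \ref{sec:proofC} makes rigorous. When $\kappa$ is bounded, the eigenvalue $\gamma_a$ moves to $\omega(\gamma_a)$ and its eigenvector keeps a squared overlap $1-1/\kappa_a$ with the signal. This rescales coordinate $a$ by $\sqrt{w_a}$. Moreover, node $i$ counts its edges against a noisy version of $\one_a$, whose noise has squared norm $n_a/(\kappa_a-1)$. That noise is spread over the whole network, so it contributes the Gaussian term in \eqref{eq:Jstar}.

\section{Main Results}\label{sec:main}
\subsection{Diverging Kesten--Stigum Ratio}
\begin{theorem}\label{thm:S}
Under (S) and (T), $\E\ell(\hat z,z^*)\le\exp(-(1-o(1))J_{\min})$. If in addition $p/q=O(1)$ or $\liminf m_2/m>1$, then $\E\ell(\hat z,z^*)\geq\exp(-(1+o(1))J_{\min})$.
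\end{theorem}

The condition $m_2=O(m)$ follows from the balance condition $m\geq cn/k$ of \cite{Zhang}, and the other communities may be much larger than $m$. For equal sizes, $J_{\min}=-2m\log(\sqrt{pq}+\sqrt{(1-p)(1-q)})$ is the minimax exponent of \cite{ZZ}, so no refinement step is needed to attain it. We do not prove the lower bound when both $q/p\to0$ and $m_2/m\to1$.

\subsection{Bounded Kesten--Stigum Ratio}
\begin{theorem}\label{thm:C}
Under (C) and (T), $J^\star_{\min}\asymp\nu$ and $\E\ell(\hat z,z^*)=\exp(-(1+o(1))J^\star_{\min})$.
\end{theorem}

Theorem \ref{thm:main} follows by passing to a subsequence along which $\kappa$ has a limit in $(1,\infty]$. If the limit is infinite, then $F^\star_{ab}(u\nu/\gamma)=F_{ab}(u\nu/\gamma)+o(\nu)$ locally uniformly in $u$. Both functions are concave and are maximized at bounded $u$, because $p/q=O(1)$. Hence $J^\star_{\min}\sim J_{\min}$, and Theorem \ref{thm:S} applies.

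\begin{corollary}\label{cor:equal}
In Theorem \ref{thm:main}, let all communities have size $m$. Then
\[
J^\star_{\min}=m\max_{t>0}\Big(-\log(1-q+qe^t)-\log(1-p+pe^{-t})-\frac{q(1-q)t^2}{\kappa-1}\Big),
\]
and $J^\star_{\min}\sim J_{\min}$ if and only if $\kappa\to\infty$. If $p/q\to1$, then $J^\star_{\min}\sim(1-1/\kappa)J_{\min}\sim k(\kappa-1)/4$.
\end{corollary}
\begin{proof}
The formula follows by rescaling $t$. Since $F_{ab}(t)\le t\gamma$ and $J^\star_{\min}\asymp\nu$, the maximizer is at least $c\nu/\gamma$. For bounded $\kappa$, the quadratic term therefore lowers the maximum by at least $c\nu$. The last claim follows from a second-order expansion in $t$.
\end{proof}

Theorem \ref{thm:main} gives exact recovery with high probability when $J^\star_{\min}\geq(1+\epsilon)\log n$. When $J^\star_{\min}\le(1-\epsilon)\log n$, the expected number of errors diverges. For equal sizes and $p/q\to1$, the boundary is $k(\kappa-1)=4\log n$, while for the oracle it is $k\kappa=4\log n$.

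\subsection{Moment Bounds for Rows of the Resolvent}
For $B\subset[n]$, let $H^B$ be $H$ with the rows and columns in $B$ set to zero. Put $G^B(\zeta):=(\zeta-H^B)^{-1}$ and $W^B(\zeta):=\zeta G^B(\zeta)V$. We omit $B$ when it is empty.

\begin{theorem}\label{thm:moment}
Assume (T), and (S) or (C). Fix $c,K>0$. Uniformly over $B\subset[n]$, $j\in[n]$ and complex $\zeta$ with $|\zeta|\geq\bs+c\gamma$,
\[
\big\|W_j^B(\zeta)\ind{\norm{H^B}\le\bs}\big\|_{L^{K\nu}}\le C/\sqrt m .
\]
Consequently, for $\varrho\geq\bs+c\gamma$ and all $s\geq0$, we have $\norm{(H^sV)_j\ind{\F}}_{L^{K\nu}}\le C\varrho^s/\sqrt m$.
\end{theorem}

Thus the rows of $W$ are, up to a constant, no longer than those of $V$, even at the probability scale of the error rate. This replaces the truncated $\ell_2$ bound of \cite{Zhang}.

\section{Proofs of Theorems \ref{thm:S}, \ref{thm:C} and \ref{thm:moment}}\label{sec:proofs}
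We begin with tools common to both regimes.

\medskip\noindent\emph{Stochastic orders.}
Write $Y=o_*(a)$ if $\F\cap\{\norm Y>\epsilon a\}$ is negligible for every $\epsilon>0$. Write $Y=O_*(a)$ if for every $K$ there is $C_K$ with $\p(\F,\norm Y>C_Ka)\le e^{-K\nu}$ for large $n$. Such bounds will be uniform in their deterministic indices, so they survive a union bound over $e^{O(\nu)}$ indices.

Call a nonnegative family $(\rho_i)_{i\in[n]}$ \emph{tame} if $\max_i\norm{\rho_i\ind{\F}}_{L^{K\nu}}=O(1)$ for every $K$. Call a nonnegative family $(y_i)$ \emph{thin} if
\[
\sum_i(y_i-\epsilon\Delta)_+^2=o_*(\gamma^2)\qquad\text{for every }\epsilon>0.
\]
Sums of thin families are thin. If $\rho$ is tame, then for every $K$ there is $C_K$ with $\E[\rho_i^2\ind{\F,\rho_i>C_K}]\le e^{-(K+1)\nu}$. By Markov's inequality and $n/m=e^{o(\nu)}$, the sum $\sum_i\rho_i^2\ind{\rho_i>C_K}$ is then $o(m)$ on $\F$, outside probability $e^{-K\nu}$. Since $m\Delta^2=\gamma^2$, we obtain for tame $\rho$:
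\begin{equation}\label{eq:thin}
(\eta\rho_i\Delta)\text{ is thin if }\eta=o_*(1),\qquad(\rho_i\Delta\ind{i\in\mathcal J})\text{ is thin if }|\mathcal J|=o_*(m).
\end{equation}
Likewise, $y$ is thin if for every $\epsilon$ it is bounded by a thin family plus $\epsilon\rho_i\Delta$.

\medskip\noindent\emph{Decoupling from the trimming.}
For $B\subset[n]$, let
\[
S_B:=\Big\{l\notin B:\sum_{j\notin B}A_{lj}\geq\tau-|B|\Big\}.
\]
Let $\A_B$ be the $\sigma$-field generated by the entries of $A$ not incident to $B$ and the entries between $B$ and $S_B$. Nodes outside $B\cup S_B$ are never trimmed. Hence $T\setminus B$ is $\A_B$-measurable, and so is $H^{B'}$ for every $B'\supset B$. Given $\A_B$, the entries between $B$ and $(B\cup S_B)^c$ keep their original product law.

For $B=\{i\}$ we write $S_i$ and $\A_i$. A neighbor of $i$ in $S_i$ is trimmed. So, for $i\in T$ and $j\neq i$,
\begin{equation}\label{eq:row}
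H_{ij}=E_{ij}\ \text{ if }j\notin S_i,\qquad H_{ij}\in\{0,-P_{ij}\}\ \text{ if }j\in S_i .
\end{equation}
For $i\notin B$, Schur's formula gives
\begin{equation}\label{eq:schur}
W_i^B=G^B_{ii}\Big(\zeta V_i+\sum_{j\notin B\cup\{i\}}H_{ij}W_j^{B\cup\{i\}}\Big).
\end{equation}
The following inequality is proved in Section \ref{sec:proofM}.

\begin{lemma}\label{lem:row}
Fix $K,\eta>0$ and let $r\sim K\nu$ be even. Let $Y$ be an $\A_i$-measurable complex matrix with $n$ rows and at most $k$ columns. Suppose that $\norm Y\le\phi_1$ almost surely and $\max_j\norm{Y_j}_{L^r}\le\phi_2$. Then, for large $n$,
\[
\Big\|\sum_{j\neq i}H_{ij}Y_j\Big\|_{L^r}\le C_{K,\eta}\Delta\phi_1+\eta\gamma\phi_2 .
\]
\end{lemma}

We also record that, for $r\sim K\nu$,
\begin{equation}\label{eq:rd}
rd^{1/r}\le(K+o(1))\gamma .
\end{equation}
Indeed, $d=O(\gamma^2)$ and $\nu\le\gamma$. If $r\le\sqrt\gamma$ the left side is $o(\gamma)$, and otherwise $d^{1/r}\to1$.

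\medskip\noindent\emph{Expansion of the embedding.}
On $\F$ we have $\norm{V-DV}\le1/d$ and $\fn{(I_n-D)P}^2\le|S|pd\le1$. Suppose that $\lambda_k\geq\bs+c\gamma$, as will be checked in each regime. Then $U=DU$. With $M:=\Gamma V^TU\Lambda^{-1}$, the eigenvalue equation reads $U=DVM+HU\Lambda^{-1}$. Hence $\norm M\le3$, and
\begin{align}
U&=\sum_{s\geq0}DH^sVM\Lambda^{-s},\label{eq:U}\\
U\Lambda-q\one\one^TU&=V\Gamma_0V^TU+\sum_{s\geq1}H^sVM\Lambda^{1-s}-(I_n-D)PU.\label{eq:X}
\end{align}
The last term has Frobenius norm at most one and vanishes on $T$. We will apply $k$-means to $X:=(U\Lambda-q\one\one^TU)O^T$ for an orthogonal matrix $O$. This is a rigid motion of the rows and does not change $\hat z$.

\medskip\noindent\emph{Reduction to one node.}
Put $\theta_a:=\gamma_a\sqrt{w_a/n_a}\,e_a^T$, where under (S) we replace $w_a$ by $1$. Call a random $n\times k$ matrix $\xi$ \emph{diffuse} if:
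\begin{itemize}
\item[(D1)] $\norm\xi=O(\gamma)$ on $\F$, and $(\norm{\xi_i}/\Delta)$ is tame;
\item[(D2)] $V^T\xi=o_*(\gamma)$, and $\max_{|B|\le Ln_{\max}}\norm{\xi_B}=o_*(\gamma)$ for every fixed $L$;
\item[(D3)] $(\norm{\xi_i}_\infty)$ is thin.
\end{itemize}

\begin{proposition}\label{prop:centers}
Suppose that $X_i=\theta'_{z_i^*}+\xi_i+R_i$, where $\max_a\norm{\theta'_a-\theta_a}/\norm{\theta_a}=o_*(1)$, $\xi$ is diffuse, $R=o_*(\gamma)$, and $(\norm{R_i})$ is thin. Then on $\F$, outside a negligible event and after relabeling, $\hat z$ makes fewer than $m/2$ errors. The centers satisfy $\max_a\norm{\hat\theta_a-\theta_a}/\norm{\theta_a}=o_*(1)$.
\end{proposition}
\begin{proof}
Apply Lemma \ref{lem:kmeans} with $\Delta_0=c\Delta$. We have $N=(I_n-VV^T)(\xi+R)$ and
\[
\max_a\norm{\mu_a-\theta_a'}\le\norm{V^T(\xi+R)}/\sqrt m=o_*(\Delta).
\]
Condition (a) holds for a large fixed $L$, by (D1) and (D2). The unit vector along $\mu_a-\mu_b$ is within $o_*(1)$ of a unit vector supported on $\{a,b\}$. Its inner product with $N_i$ is therefore at most
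\[
\sqrt2\norm{\xi_i}_\infty+o_*(1)\norm{\xi_i}+\norm{R_i}+o_*(\Delta),
\]
uniformly in $a,b$. This family is thin, so (b) holds with $y=o_*(\gamma)$.
\end{proof}

With fewer than $m/2$ errors, this relabeling attains the minimum in $\ell$. For $i\in C_b$ and $a\neq b$, put
\[
\mathcal D_{ia}:=\norm{X_i-\hat\theta_a}^2-\norm{X_i-\hat\theta_b}^2 .
\]
Node $i$ is misclassified if some $\mathcal D_{ia}<0$, and only if some $\mathcal D_{ia}\le0$. Both $k$ and $n/m$ are $e^{o(\nu)}$. By Lemma \ref{lem:event}, it therefore suffices to find the exponent of these two events for the worst pair $(a,b)$, working on $\F\cap\{i\notin S\}$.

\subsection{Proof of Theorem \ref{thm:S}}
On $\F$ we have $\norm{\tilde A-P}\le\bs+2=o(\gamma)$, so $\lambda_k\geq3\gamma/4$. By the Davis--Kahan theorem, $U=VO+o(1)$ for an orthogonal $O$. Since $DVM=U+o(1)$, also $M=O+o(1)$.

We first bound the terms $s\geq2$ in \eqref{eq:X}. Let $|\zeta|=\gamma/2$ and let $r\sim K\nu$ be even. Apply Lemma \ref{lem:row} to
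\[
Y=(W^{\{i\}}-V)\ind{\norm{H^{\{i\}}}\le\bs}.
\]
Here $\phi_1=o(1)$, and $\phi_2=O(m^{-1/2})$ by Theorem \ref{thm:moment}. As $\eta$ is arbitrary, $\norm{\sum_{j\neq i}H_{ij}Y_j}_{L^r}=o(\Delta)$. On $\F$ we have $\zeta G_{ii}=1+o(1)$ and $|H_{ii}|\le1$. Theorem \ref{thm:moment} also shows that $(\norm{H_iV}/\Delta)$ is tame. So \eqref{eq:schur} gives
\[
\big\|(W_i-V_i-H_iV/\zeta)\ind{\F}\big\|_{L^r}=o(m^{-1/2}),
\]
uniformly in $i$ and $\zeta$. Since $W=\sum_s\zeta^{-s}H^sV$, Cauchy's formula yields
\[
\norm{(H^sV)_i\ind\F}_{L^r}\le o(m^{-1/2})(\gamma/2)^s\qquad\text{for all }s\geq2 .
\]
Thus the rows of $\sum_{s\geq2}H^sVM\Lambda^{1-s}$ are $o(\Delta)$ in $L^{K\nu}$ on $\F$, for every $K$. The operator norm of this sum is $o(\gamma)$. By \eqref{eq:X} and \eqref{eq:thin},
\[
X_i=\theta_{z_i^*}V^TUO^T+H_iV+R_i,
\]
where $R=o_*(\gamma)$, $(\norm{R_i})$ is thin, and $R_i=o_*(\Delta)$ on $\{i\in T\}$.

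Next we show that $\xi=HV$ is diffuse. Since $\norm H=o(\gamma)$, only (D3) needs proof. The rows in $S$ are handled by \eqref{eq:thin}. For $i\notin S$,
\begin{equation}\label{eq:HE}
\norm{H_i-E_i}\le p\sqrt{1+|S|}\le2\sqrt p=o(\Delta).
\end{equation}
It remains to show that $(\norm{E_iV})$ is thin. Fix $\epsilon$. Lemma \ref{lem:rosenthal} and \eqref{eq:rd}, with even $r\sim c\nu$ and $c=c(\epsilon)$ small, give
\[
\norm{E_iV}_{L^r}\le C\big(\sqrt{d/m}+\sqrt{rp}+rd^{1/r}/\sqrt m\big)\le\epsilon\Delta/e .
\]
Hence $\Phi:=(\sum_i(\norm{E_iV}-\epsilon\Delta)_+^2)^{1/2}$ satisfies $\E\Phi^2\le n\epsilon^2\Delta^2e^{-r}=o(\gamma^2)$. The function $\Phi$ is convex and $\sqrt2$-Lipschitz in $(A_{ij})_{i<j}$, and $\gamma^2/\nu\to\infty$. Talagrand's inequality \eqref{eq:tal} gives $\Phi=o_*(\gamma)$.

Proposition \ref{prop:centers} now applies. For $i\in C_b$, on $\{i\notin S\}$, we have $X_i=\theta_b+E_iV+o_*(\norm{\theta_b})$ and $E_iV=O_*(\Delta)$. Since $\norm{\theta_a-\theta_b}^2=\norm{\theta_a}^2+\norm{\theta_b}^2=2(p-q)x_{ab}$,
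\[
\mathcal D_{ia}=2(p-q)\big(x_{ab}-\Sigma_{ab}+o_*(x_{ab})\big).
\]
Both bounds follow from Lemma \ref{lem:oracle}.\qed

\subsection{Proof of Theorem \ref{thm:C}}\label{sec:proofC}
Let $\mm_s\le(2\sigma)^s$ be the moments of the semicircle law with variance $\sigma^2$. Its Stieltjes transform $g(\zeta)=\sum_s\mm_s\zeta^{-s-1}$ is the smaller root of $g(\zeta-\sigma^2g)=1$ for $\zeta>2\sigma$. For $x>\sigma$,
\[
g(\omega(x))=1/x,\qquad-g'(\omega(x))=1/(x^2-\sigma^2).
\]
Call a deterministic real $\zeta$ \emph{admissible} if $\bs+c\gamma\le\zeta\le C\gamma$ for some constants $c,C$. Put
\[
\delta(\zeta):=W(\zeta)-\zeta g(\zeta)V=\sum_{s\geq1}\zeta^{-s}(H^s-\mm_s)V.
\]
Set $\varrho:=\bs+(\omega(\gamma)-\bs)/3$. By Theorem \ref{thm:moment}, applied with a slightly smaller radius, the family
\begin{equation}\label{eq:rho}
\rho_i:=\sqrt m\sum_{s\geq0}\varrho^{-s}\norm{(H^sV)_i}
\end{equation}
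is tame. It controls the rows of the tails of the series below, and $\norm H\le\bs$ controls their operator norms.

\medskip\noindent\emph{Step 1: removing a block of nodes.}

\begin{lemma}\label{lem:block}
Fix an integer $L$, and let $\zeta$ be admissible. Let $B$ be a deterministic set with at most $L$ nodes in each community. Then $G_{BB}=g(\zeta)I+o_*(1/\gamma)$.

Moreover, for every $K$ there is $C_K$, independent of $L$, such that the following holds for large $n$. For every deterministic $Y\in\R^{n\times k}$ of rank at most $L$ whose rows vanish outside $B$,
\[
\p\big(\F,\ |\ip{Y}{\delta(\zeta)}|>C_K\fn Y/\sqrt m\big)\le e^{-K\nu}.
\]
\end{lemma}
\begin{proof}
We have $|B|\le Lk=O(\nu)=o(d)$, so $\p(l\in S_B)\le e^{-cd}$ by (T1) and Chernoff's bound. Outside a negligible event, therefore, $B\subset T$, no edge joins $B$ to $S_B$, and $|S_B|\le m/d^2$. Let $\check E$ be the $B\times B^c$ block of $E$ with the columns in $S_B$ set to zero. Then
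\begin{equation}\label{eq:check}
\fn{H_{BB^c}-\check E}\le p\sqrt{|B||S_B|}\le\sqrt p=o(\Delta).
\end{equation}
We condition on $\A_B$, work on $\{\norm{H^B}\le\bs\}$, and restrict $G^B$ and $W^B$ to $B^c$.

Schur's formula gives $(G_{BB})^{-1}=\zeta-H_{BB}-H_{BB^c}G^BH_{B^cB}$. Hoeffding's inequality and a net of size $e^{O(\nu)}$ give $H_{BB}=o_*(\gamma)$. For a fixed unit vector $y\in\R^B$, the function $\norm{(G^B)^{1/2}\check E^Ty}$ is convex and $O(\gamma^{-1/2})$-Lipschitz in $\check E$. Its conditional second moment is
\[
\sum_{j\in B}y_j^2\sum_{l\notin B\cup S_B}P_{jl}(1-P_{jl})G^B_{ll}=\sigma^2\bar g+o(\gamma),\qquad\bar g:=\frac1n\tr G .
\]
Here we used $n_{\max}p=o(\gamma^2)$ and the fact that $H-H^B$ has rank at most $2|B|$. By \eqref{eq:tal} and a net,
\[
(G_{BB})^{-1}=(\zeta-\sigma^2\bar g)I+o_*(\gamma).
\]

Take $B=\{i\}$ and average over $i$. The terms $G_{ii}(\zeta-\sigma^2\bar g)$ are bounded on $\F$, so Markov's inequality gives $\bar g(\zeta-\sigma^2\bar g)=1+o_*(1)$. Hence $\bar g$ is within $o_*(1/\gamma)$ of $g(\zeta)$ or of the larger root $g_+(\zeta)$. Now $\bar g$ decreases in $\zeta$, while $g_+'\geq1/(2\sigma^2)$. Comparing with the admissible point $(\zeta+\bs)/2$ excludes the larger root. This proves the first claim.

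For the second claim, put $\Omega:=H_{BB^c}W^B$. Schur's formula gives
\begin{equation}\label{eq:deltaB}
\delta_B=g\Omega+(G_{BB}-gI)(\zeta V_B+\Omega).
\end{equation}
For any deterministic $Y'$ with rows indexed by $B$, we have $\ip{Y'}{\check EW^B}=\sum_{j,l}\check E_{jl}\ip{Y'_j}{W^B_l}$. The conditional variance of this sum is at most $Cp\fn{Y'}^2$. By Lemma \ref{lem:rosenthal}, Theorem \ref{thm:moment} and \eqref{eq:rd}, its $L^r$ norm for even $r\sim K\nu$ is at most
\[
C_K\big(\sqrt{rp}+rd^{1/r}/\sqrt m\big)\fn{Y'}\le C'_K\Delta\fn{Y'}.
\]
With \eqref{eq:check}, this gives $\ip{Y'}{\Omega}=O_*(\Delta\fn{Y'})$, with constants independent of $L$. A net over rank-one $Y'$ gives $\Omega=O_*(\Delta)$, with constants depending on $L$. Also $\norm{V_B}\le\sqrt{L/m}$. So the last term of \eqref{eq:deltaB} is $o_*(m^{-1/2})$. The nuclear norm of $Y$ is at most $\sqrt L\fn Y$, and the claim follows.
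\end{proof}

\noindent\emph{Step 2: the noise is diffuse.}

\begin{lemma}\label{lem:diffuse}
The matrices $\gamma\delta(\zeta)$, for admissible $\zeta$, and $\gamma^{1-s}(H^s-\mm_s)V$, for fixed $s$, are diffuse. In particular,
\begin{equation}\label{eq:iso}
V^TH^sV=\mm_sI_k+o_*(\gamma^s).
\end{equation}
\end{lemma}
\begin{proof}
Property (D1) follows from Theorem \ref{thm:moment}. Consider first $\delta=\delta(\zeta)$.

Let $\mathcal U$ be a deterministic set of at most $k$ unit vectors, and put $y_i:=\gamma\max_{u\in\mathcal U}|\delta_iu|$. Call $i$ bad if $y_i>\epsilon\Delta$. Given $K$, fix an integer $L>(C_K/\epsilon)^2$. Suppose that all nodes of a given $L$-element set are bad. Then one of the at most $(2k)^L$ matrices $Y$ with rows $\pm u^T$, $u\in\mathcal U$, on that set satisfies
\[
\ip Y\delta>L\epsilon/\sqrt m>C_K\fn Y/\sqrt m .
\]
By Lemma \ref{lem:block}, the expected proportion of such sets, on $\F$, is at most $(2k)^Le^{-K\nu}$. If there are at least $\eta m$ bad nodes, this proportion is at least $(\eta m/2n)^L=e^{-o(\nu)}$. By Markov's inequality the number of bad nodes is $o_*(m)$. By \eqref{eq:thin}, $y$ is thin.

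The choice $\mathcal U=\{e_1,\dots,e_k\}$ gives (D3). The choice $\mathcal U=\{u\}$ gives
\[
\max_{|B|\le Ln_{\max}}\norm{\delta_Bu}\le\epsilon\sqrt{Ln_{\max}/m}+o_*(1)
\]
for every $\epsilon$. A net over $u$, of size $e^{O(k)}=e^{O(\nu)}$, gives the second part of (D2).

For the first part, fix unit vectors $u,u'\in\R^k$. Choose $B$ by sampling $L$ nodes uniformly from each community, independently of $A$. Let $Y^{(B)}$ have rows $(n_{z_j^*}/L)(Vu')_ju^T$ for $j\in B$, and zero rows elsewhere. Then $\fn{Y^{(B)}}^2\le n_{\max}/L$. Averaging over $B$ only, we have on $\F$
\[
\E_B\ip{Y^{(B)}}\delta=u'^TV^T\delta u,\qquad\E_B\ip{Y^{(B)}}\delta^2\le\frac{n_{\max}}L\,\E_B\norm{\delta_Bu}^2\le\frac{n_{\max}}{m}\norm\delta^2=O(1).
\]
Let $\pi$ be the proportion of sets $B$ for which $|\ip{Y^{(B)}}\delta|>C_K\sqrt{n_{\max}/(mL)}$. Lemma \ref{lem:block} gives $\E[\pi\ind\F]\le e^{-K\nu}$. The Cauchy--Schwarz inequality gives
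\[
|u'^TV^T\delta u|\le C_K\sqrt{n_{\max}/(mL)}+C\sqrt\pi .
\]
Since $L$ is arbitrary, $u'^TV^T\delta u=o_*(1)$. A net over $u,u'$ completes (D2).

Finally, $\gamma^{1-s}(H^s-\mm_s)V$ is the coefficient of $h^s$ in $\gamma\delta(\gamma/h)$, a power series that vanishes at $h=0$. Take its $s$th forward difference at $0$ with a small fixed step $h$, and divide by $s!h^s$. The result is a fixed linear combination of diffuse matrices. It differs from the coefficient by $O(h)\gamma$ in operator norm and by $O(h)\rho_i\Delta$ in row $i$. Letting $h\to0$ after $n\to\infty$ proves (D2) and (D3).
\end{proof}

\noindent\emph{Step 3: the embedding.}
Let $\zeta=\omega(\gamma)-\epsilon\gamma$, with $\epsilon$ small and fixed. By Lemma \ref{lem:diffuse}, $V^TDG(\zeta)DV=g(\zeta)I_k+o_*(1/\gamma)$. Since $g(\zeta)\geq(1+c\epsilon)/\gamma$ and $\Gamma\succeq\gamma I_k$, this matrix exceeds $\Gamma^{-1}$ outside a negligible event. Then $G^{1/2}DPDG^{1/2}$ has $k$ eigenvalues above one. Equivalently, $\tilde A-\zeta$ has $k$ positive eigenvalues. Thus $\lambda_k\geq\omega(\gamma)-o_*(\gamma)$, and \eqref{eq:U} and \eqref{eq:X} apply.

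By \eqref{eq:U} and \eqref{eq:iso}, $V^TU=M\Lambda g(\Lambda)+o_*(1)$. By the definition of $M$, $V^TU\Lambda^{-1}=\Gamma^{-1}M$. Hence
\[
\gamma\Gamma^{-1}M=M\gamma g(\Lambda)+o_*(1).
\]
The spectra of $\gamma\Gamma^{-1}$ and $\gamma g(\Lambda)$ lie in $[0,1+o_*(1)]$. By polynomial approximation, for every $\varphi$ continuous near $[0,1]$,
\[
\varphi(\gamma\Gamma^{-1})M=M\varphi(\gamma g(\Lambda))+o_*(1).
\]
Apply this with $\varphi(y)=(y/(1+y^2/\kappa))^s$ and with $\varphi(y)=1+y^2/\kappa$. As $\kappa\to\kappa_0$, these functions converge uniformly. We get, for fixed $s$,
\[
M\Lambda^{-s}=\omega(\Gamma)^{-s}M+o_*(\gamma^{-s}),\qquad V^TU=\omega(\Gamma)\Gamma^{-1}M+o_*(1).
\]
Insert the first relation and \eqref{eq:iso} into $U^TU=I_k$. This gives $M^T\chi(\Gamma)M=I_k+o_*(1)$, where
\[
\chi(x):=\sum_{s\geq0}(s+1)\mm_s\omega(x)^{-s}=\frac{\omega(x)^2}{x^2-\sigma^2}\geq1 .
\]
So there is an orthogonal $O$ with $MO^T=\chi(\Gamma)^{-1/2}+o_*(1)$.

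Put $f_s(x):=\omega(x)^{-s}\sqrt{x^2-\sigma^2}$. For $s\geq1$ we have $\norm{f_s(\Gamma)}\le\omega(\gamma)^{1-s}$, and
\[
\sup_{s\geq1}\varrho^s\norm{M\Lambda^{1-s}O^T-f_s(\Gamma)}=o_*(\gamma).
\]
Indeed, each term is $o_*(\gamma)$, and the terms decay geometrically. With \eqref{eq:rho}, equation \eqref{eq:X} becomes
\begin{equation}\label{eq:XC}
X=V\Gamma_0\Gamma^{-1}f_0(\Gamma)+\sum_{s\geq1}H^sVf_s(\Gamma)+R .
\end{equation}
Here $R=o_*(\gamma)$, $(\norm{R_i})$ is thin, and $R_i=o_*(\Delta)$ on $\{i\in T\}$.

The Sherman--Morrison formula gives $\gamma\norm{(\Gamma^{-1}-\Gamma_0^{-1})e_a}=O(k^{-1/2})=o(1)$. The vector $e_a$ is an eigenvector of $\Gamma_0$. Polynomial approximation therefore gives, uniformly in $a$,
\begin{equation}\label{eq:diag}
\varphi(\gamma\Gamma^{-1})e_a=\varphi(\gamma/\gamma_a)e_a+o(1).
\end{equation}
This applies to $f_0(x)/x$ and to $\gamma^{s-1}f_s(x)$ for $s\geq1$, which are continuous functions of $\gamma/x\in[0,1]$.

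Let $\xi:=\sum_{s\geq1}(H^s-\mm_s)Vf_s(\Gamma)$. By Lemma \ref{lem:diffuse}, it satisfies (D1) and (D2). It satisfies (D3) as well, because \eqref{eq:diag} replaces $f_s(\Gamma)e_a$ by a multiple of $e_a$. Write $\omega_a:=\omega(\gamma_a)$. By \eqref{eq:diag}, the rows of $X-\xi-R$ in $C_a$ equal
\[
n_a^{-1/2}\sum_{s\geq0}\mm_sf_s(\gamma_a)e_a^T+o(\Delta)=n_a^{-1/2}f_0(\gamma_a)\frac{\omega_a}{\gamma_a}e_a^T+o(\Delta)=\theta_a+o(\Delta).
\]
Thus Proposition \ref{prop:centers} applies.

\medskip\noindent\emph{Step 4: the error probability of one node.}
Fix $i\in C_b$ and work on $\{i\notin S\}$. By \eqref{eq:XC} and \eqref{eq:diag}, $X_i=O_*(\Delta)$ and $X_{ia}=f_0(\gamma_a)W_{ia}(\omega_a)+o_*(\Delta)$ for every $a$. Lemma \ref{lem:block} gives $G_{ii}(\omega_a)=1/\gamma_a+o_*(1/\gamma)$. With $h^a:=\gamma_aG^{\{i\}}(\omega_a)\one_a$, formula \eqref{eq:schur} becomes
\[
X_{ia}=\sqrt{\frac{w_a}{n_a}}\Big(\gamma_a\ind{a=b}+\sum_{j\neq i}H_{ij}h_j^a\Big)+o_*(\Delta).
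\]
For $a\neq b$, put $x^\star_{ab}:=(w_a\gamma_a+w_b\gamma_b)/2$. Then
\begin{equation}\label{eq:DC}
\mathcal D_{ia}=2(p-q)\Big(x^\star_{ab}-\sum_{j\neq i}H_{ij}(w_ah^a_j-w_bh^b_j)+o_*(\gamma)\Big).
\end{equation}

Let $\varepsilon:=w_a(h^a-\one_a)-w_b(h^b-\one_b)$, an $\A_i$-measurable vector. For $j\neq i$ and any vector $x$,
\[
(Gx)_j-(G^{\{i\}}x)_j=(G^{\{i\}}H_i^T)_j(Gx)_i .
\]
By Theorem \ref{thm:moment}, it follows that, in Euclidean norm,
\[
h^a-\one_a=\gamma_aG(\omega_a)\one_a-\one_a+O_*(1)=\frac{\gamma_a\sqrt{n_a}}{\omega_a}\delta(\omega_a)e_a+O_*(1).
\]
By \eqref{eq:iso}, $\norm{\gamma_aG(\omega_a)\one_a}^2=n_a\gamma_a^2/(\gamma_a^2-\sigma^2)+o_*(m)$ and $\gamma_a\one_a^TG(\omega_a)\one_a=n_a+o_*(m)$. The cross terms between $a$ and $b$ are $o_*(m)$. Hence
\begin{equation}\label{eq:eps}
\norm\varepsilon^2=\frac{w_a^2n_a}{\kappa_a-1}+\frac{w_b^2n_b}{\kappa_b-1}+o_*(m).
\end{equation}

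Let $\eta_n\to0$ slowly enough, and put $\mathcal J:=C_a\cup C_b\cup S_i\cup\{j:|\varepsilon_j|>\eta_n\}$. By (D2), (D3) and \eqref{eq:eps}, there is an event $\mathcal G\in\A_i$ with negligible complement on which:
\begin{itemize}
\item $\norm{H^{\{i\}}}\le\bs$ and $|S_i|\le m/d^2$;
\item the error in \eqref{eq:eps} is at most $\eta_nm$ in absolute value;
\item $\sum_{j\in\mathcal J}\varepsilon_j^2\le\eta_nm$.
\end{itemize}
Apply Lemma \ref{lem:row} to $Y_j=\varepsilon_j\ind{j\in\mathcal J}\ind{\mathcal G}$. Here $\phi_1=o(\sqrt m)$, and $\phi_2=O(1)$ by Theorem \ref{thm:moment}. So $\sum_{j\in\mathcal J\setminus\{i\}}H_{ij}\varepsilon_j=o_*(\gamma)$. By \eqref{eq:row} and $p|S_i|\le1$, the sum in \eqref{eq:DC} equals $\Sigma+o_*(\gamma)$, where
\[
\Sigma:=\sum_{j\notin S_i\cup\{i\}}E_{ij}(w_a\one_a-w_b\one_b)_j+\sum_{j\notin\mathcal J}E_{ij}\varepsilon_j .
\]

Given $\A_i$, these two sums use disjoint sets of independent entries. In the second one, $P_{ij}=q$ and $|\varepsilon_j|\le\eta_n$. Fix $u\in\R$ and let $t=u\nu/\gamma=O(1)$. Uniformly on $\mathcal G$, the logarithmic moment generating function of the second sum is $q(1-q)t^2\norm\varepsilon^2/2+o(\nu)$. Therefore
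\[
\log\E[e^{t\Sigma}\mid\A_i]=tx^\star_{ab}-F^\star_{ab}(t)+o(\nu).
\]
Along a subsequence, the right side divided by $\nu$ converges to a finite smooth convex function $\psi(u)\geq cu^2$ with $\psi(0)=0$, and $x^\star_{ab}/\gamma\to x>0$. The Legendre transform $\psi^*$ is finite and continuous, and $\max_{t>0}F^\star_{ab}(t)/\nu\to\psi^*(x)\in(0,\infty)$.

The G\"artner--Ellis theorem applies along any sequence of realizations in $\mathcal G$. Hence, for any $\epsilon_n\to0$ and uniformly on $\mathcal G$,
\[
\p\big(\Sigma\geq(1+\epsilon_n)x^\star_{ab}\mid\A_i\big)=\exp\Big(-(1+o(1))\max_{t>0}F^\star_{ab}(t)\Big).
\]
Since the sequence of pairs $(a,b)$ was arbitrary, this is uniform in $(a,b)$. Together with \eqref{eq:DC}, it proves the theorem.\qed

\subsection{Proof of Theorem \ref{thm:moment}}\label{sec:proofM}
\begin{proof}[Proof of Lemma \ref{lem:row}]
The sum vanishes if $i\notin T$. Otherwise, by \eqref{eq:row}, its norm is at most
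\[
\Big\|\sum_{j\notin S_i\cup\{i\}}E_{ij}Y_j\Big\|+\phi_1\sqrt{p\beta_i},\qquad\beta_i:=\sum_{j\in S_i}P_{ij}\le d .
\]
By Lemma \ref{lem:event}, $\E\beta_i^{r/2}\le d^{r/2}e^{-cd}\le(Cr)^{r/2}$. The second term thus has $L^r$ norm at most $C\sqrt{rp}\,\phi_1\le C_K\Delta\phi_1$.

For the first term, identify $\mathbb C^k$ with $\R^{2k}$ and apply Lemma \ref{lem:rosenthal} conditionally on $\A_i$. The matrix $Q$ there satisfies
\[
\norm Q\le Cp\phi_1^2,\qquad\tr Q\le qk\phi_1^2+p\sum_{j:z_j^*=z_i^*}\norm{Y_j}^2 .
\]
Taking expectations and using Minkowski's inequality, we obtain the bound
\[
Ce^{L/2}\big(\sqrt{rp}\,\phi_1+\sqrt{kq}\,\phi_1+\sqrt{n_{\max}p}\,\phi_2\big)+C\frac{rd^{1/r}}L\phi_2 .
\]
Choose a large fixed $L=L(K,\eta)$, and use \eqref{eq:facts} and \eqref{eq:rd}.
\end{proof}

Fix $\zeta$ and an even $r\sim K\nu$ with $r\geq K\nu$. Let
\[
\phi:=\max_{B,j}\big\|W_j^B\ind{\norm{H^B}\le\bs}\big\|_{L^r}.
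\]
On $\{\norm{H^B}\le\bs\}$ we have $\norm{W^B}\le C$, $|G^B_{ii}|\le C/\gamma$ and $|\zeta G_{ii}^B|\le C$. In particular $\phi<\infty$. For $j\in B$ we have $W_j^B=V_j$, whose norm is at most $m^{-1/2}$.

For $i\notin B$, the event $\{\norm{H^B}\le\bs\}$ is contained in $\{\norm{H^{B\cup\{i\}}}\le\bs\}$, which belongs to $\A_i$. Let $Y$ be $W^{B\cup\{i\}}$ on the latter event and zero otherwise, with the rows in $B$ set to zero. By \eqref{eq:schur} and Lemma \ref{lem:row},
\[
\phi\le\frac C{\sqrt m}+\frac C\gamma\big(C_{K,\eta}\Delta+\eta\gamma\phi\big).
\]
Here $C$ does not depend on $\eta$. Choosing $\eta=1/(2C)$ gives $\phi=O(m^{-1/2})$.

The second assertion follows from Minkowski's inequality and the identity
\[
H^sV=\frac1{2\pi\mathrm i}\oint_{|\zeta|=\varrho}\zeta^{s-1}W(\zeta)\,d\zeta\qquad\text{on }\F.
\]
This completes the proof.\qed

\appendix
\section{Proofs of Results in Section \ref{sec:pre}}

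\begin{proof}[Proof of Lemma \ref{lem:oracle}]
We have $F_{ab}(t)=tx_{ab}-\psi_{ab}(t)$, where
\[
\psi_{ab}(t):=n_a[\log(1-q+qe^t)-qt]+n_b[\log(1-p+pe^{-t})+pt].
\]
This is the logarithmic moment generating function of $\Sigma_{ab}$, except for the missing summand $j=i$. For $0\le t\le1$ it is at most $(n_a+n_b)pt^2$. Taking $t=(p-q)/(4p)$ gives
\begin{equation}\label{eq:crude}
\sup_{t>0}F_{ab}(t)\geq\frac{n_a+n_b}{16m}\nu,\qquad\p\Big(\Sigma_{ab}\geq\frac34x_{ab}\Big)\le\exp\Big(-\frac{n_a+n_b}{32m}\nu\Big).
\end{equation}
If $n_a\le n_b$, then
\begin{equation}\label{eq:iso2}
\sup_{t>0}F_{ab}(t)\le n_b\log\frac1{1-p}\le\frac d{1-p}.
\end{equation}
Apply this to the two smallest communities. It gives $J_{\min}=O(\nu)$ when $q\le p/2$. When $q>p/2$, maximize the coefficients of $n_a$ and $n_b$ in $F_{ab}$ separately. The maxima are the Kullback--Leibler divergences of Bernoulli$((p+q)/2)$ from Bernoulli$(q)$ and from Bernoulli$(p)$. Both are $O((p-q)^2/p)$. So $J_{\min}\asymp\nu$ in all cases.

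By \eqref{eq:crude}, only pairs with $n_a+n_b=O(m)$ matter. Pass to a subsequence with $p\to p_0$, $q/p\to\vartheta$, $n_a/m\to\alpha$ and $n_b/m\to\beta$. Then $\psi_{ab}(u\nu/\gamma)/\nu$ converges to a finite, smooth, strictly convex function $\psi(u)$. The missing summand does not affect this limit. By the G\"artner--Ellis theorem, $\Sigma_{ab}/\gamma$ satisfies a large deviation principle with speed $\nu$ and rate function $\psi^*$. Put $x:=(\alpha+\beta)/2$.

If $x<\psi'(\infty)$, then $\psi^*$ is continuous at $x$ and $\sup_{t>0}F_{ab}(t)/\nu\to\psi^*(x)$. The probability in the lemma for this pair is then $\exp(-(1+o(1))\sup_{t>0}F_{ab}(t))$. This case always occurs if $\vartheta>0$, since then $\psi'(\infty)\geq\alpha+\beta$. That proves both claims for $\vartheta>0$.

If $\vartheta=0$, then
\[
\psi(u)=\beta\big[p_0^{-1}\log(1-p_0+p_0e^{-u})+u\big],
\]
read as a limit when $p_0=0$. Here $\psi'(\infty)=\beta$, so the preceding case covers $\alpha<\beta$. If $\alpha>\beta$, then $\psi^*(x)=\infty$. If $\alpha=\beta$, then $\psi^*(x)=\beta\lim p^{-1}\log\frac1{1-p}\geq\limsup J_{\min}/\nu$, by \eqref{eq:iso2}. The upper bound follows from the lower semicontinuity of $\psi^*$.

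For the lower bound with $\vartheta=0$, assume $\liminf m_2/m>1$ and let $(a,b)$ attain $J_{\min}$. Then $\psi^*(x)\le\liminf J_{\min}/\nu<\infty$, so $\alpha\le\beta$. If $\alpha=\beta$, then $\beta>1$. Replacing $a$ by the smallest community leaves $\psi$ unchanged and gives the limit $\psi^*((1+\beta)/2)<\psi^*(\beta)$. This contradicts minimality. Hence $\alpha<\beta$, and the lower bound follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:event}]
Put $\pi:=\max_i\p(d_i\geq\tau-1)$. Chernoff's bound gives $\pi\le e^{-cd}$ under (T1). Under the first alternative of (T1) it gives $\pi\le e^{-9d/(1-p)}$. We have
\[
\p(i\in S)\le(1+d)\pi,\qquad\p(|S|>m/d^2)\le(n/m)d^2(1+d)\pi .
\]
The prefactors are $e^{o(d)}$. Since $J_{\min}\le d/(1-p)$ and $J_{\min}\asymp\nu$, both probabilities are $o(e^{-2J_{\min}})$. They are negligible when $d/\nu\to\infty$, and so under (C). It remains to choose $\bs$ so that $\{\norm H>\bs\}$ is negligible.

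Suppose first that $\log n=o(\gamma^2)$. We have $\norm H\le\norm E+1$. By \eqref{eq:tal}, the event $\{\norm E>\E\norm E+\epsilon\gamma\}$ is negligible for every $\epsilon$. Under (S), Lemma \ref{lem:cited}(a) gives $\E\norm E=o(\gamma)$. Under (C), apply Lemma \ref{lem:cited}(b) to $E/\sigma$, with $\mathsf q=\min(\sigma,n^{1/20})$ and $\varkappa=O(1)$. It gives $\E\norm E\le(2+o(1))\sigma$. Since $\omega(\gamma)-2\sigma=(\gamma-\sigma)^2/\gamma\geq c\gamma$, a suitable $\bs$ exists.

Suppose now that $\gamma^2=O(\log n)$. Then $\nu=O(\sqrt{\log n})$, $m=n^{1-o(1)}$ and $p\to0$. Apply Lemma \ref{lem:cited}(b) to $E/\sqrt d$, with $\mathsf q=\sqrt d$ and $\varkappa=n/m$. Outside probability $1/n$, which is negligible, the nonbacktracking spectral radius of $E$ is less than $x:=(1+\epsilon)\sqrt\tau$.

The matrices $\mathsf M(y)\pm\mathsf E(y)$ of Lemma \ref{lem:cited}(c) are then invertible for $y\geq x$, and they tend to $I_n$ as $y\to\infty$. So they are positive definite at $y=x$. For $i\in T$,
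\[
\sum_jE_{ij}^2\le\tau+pd=(1+o(1))\tau .
\]
Thus the rows of $x\mathsf E(x)-E$ indexed by $T$ have absolute sums $O(1)$, and $x\mathsf M(x)_{ii}\le x+(1+o(1))\tau/x$ for $i\in T$. Restricting the quadratic forms to $T$ gives
\[
\norm H\le\norm{DED}+1\le(2+\epsilon+o(1))\sqrt\tau .
\]
By (T2), this is $o(\gamma)$ under (S). Under (C), it is at most $\omega(\gamma)-c\gamma$ for small $\epsilon$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:kmeans}]
Let $\Pi$ be the projection that averages over the estimated clusters, let $\Pi^*:=VV^T$, and put $\Theta:=X-N$. Then $\Pi^*N=0$. Define
\[
\mathcal S:=\fn{(I_n-\Pi)\Theta}^2=\frac12\sum_{i,j}\Pi_{ij}\norm{\mu_{z_i^*}-\mu_{z_j^*}}^2 .
\]
Optimality gives $\fn{(I_n-\Pi)X}^2\le\fn N^2$, that is,
\begin{equation}\label{eq:basic}
\mathcal S\le2\ip{(\Pi-I_n)\Theta}N+\fn{\Pi N}^2 .
\end{equation}
By (b) and the Cauchy--Schwarz inequality,
\[
\ip{(\Pi-I_n)\Theta}N=\sum_{i,j}\Pi_{ij}\ip{N_i}{\mu_{z_j^*}-\mu_{z_i^*}}\le\frac{\mathcal S}8+\norm y\sqrt{2\mathcal S}.
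\]
Since $\Pi$ has rank at most $k$,
\begin{equation}\label{eq:trace}
\tr\big(\Pi(I_n-\Pi^*)\big)\le\tr\big(\Pi^*(I_n-\Pi)\big)\le\frac1m\sum_{z_i^*\neq z_j^*}\Pi_{ij}\le\frac{2\mathcal S}{m\Delta_0^2}.
\end{equation}

An estimated cluster $\hat C$ contributes $\norm{N^T\one_{\hat C}}^2/|\hat C|$ to $\fn{\Pi N}^2$. Suppose that $|\hat C|\le Ln_{\max}$. Subtract from $\one_{\hat C}$ the indicators of the communities that have more than half of their nodes in $\hat C$. The resulting vector $h$ has at most $|\hat C|$ nonzero entries and satisfies
\[
N^Th=N^T\one_{\hat C},\qquad\norm h^2\le2\norm{(I_n-\Pi^*)\one_{\hat C}}^2 .
\]
By \eqref{eq:trace}, all such clusters together contribute at most $4\max_{|B|\le Ln_{\max}}\norm{N_B}^2\,\mathcal S/(m\Delta_0^2)$. A larger cluster contributes at most $\norm N^2$ to $\fn{\Pi N}^2$, and at least $(L-1)m\Delta_0^2/2$ to $\mathcal S$. So (a) gives $\fn{\Pi N}^2\le\mathcal S/4$. Then \eqref{eq:basic} gives $\mathcal S\le32\norm y^2$.

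For each cluster $\hat C$, let $\bar\mu$ be the mean of the rows of $\Theta$ in $\hat C$. Label $\hat C$ by an index $a$ minimizing $\norm{\mu_a-\bar\mu}$. A misclassified node contributes at least $\Delta_0^2/4$ to $\mathcal S$, so there are at most $128\norm y^2/\Delta_0^2<m/2$ such nodes. Every label is therefore used, and used exactly once. The cluster labeled $a$ contains more than $m/2$ nodes of $C_a$. Hence $\norm{\bar\mu-\mu_a}^2\le2\mathcal S/m$ and $\norm{\hat\theta_a-\bar\mu}^2\le2\fn{\Pi N}^2/m$, which completes the proof.
\end{proof}

\section{Auxiliary Lemmas}
We use two standard results. The first is Talagrand's inequality \cite{Tal}: if $f$ is a convex $1$-Lipschitz function of independent variables, each lying in an interval of length one, then
\begin{equation}\label{eq:tal}
\p(|f-\E f|>t)\le Ce^{-ct^2}.
\end{equation}
The second is the G\"artner--Ellis theorem \cite[Theorem 2.3.6]{DZ}. If $\nu^{-1}\log\E e^{\nu uZ_n}$ converges for all real $u$ to a finite differentiable function $\psi(u)$, then $Z_n$ satisfies the large deviation principle with speed $\nu$ and good rate function $\psi^*(x)=\sup_u(ux-\psi(u))$.

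\begin{lemma}[Known spectral bounds]\label{lem:cited}
Let $Y$ be a real symmetric $n\times n$ matrix with independent centered entries on and above the diagonal. Its nonbacktracking matrix has entries $Y_{j'l}\ind{j=j',\,i\neq l}$, indexed by ordered pairs $(i,j)$ and $(j',l)$.
\begin{itemize}
\item[(a)] \cite{BvH} If $|Y_{ij}|\le1$, then $\E\norm Y\le C\big(\max_i(\sum_j\E Y_{ij}^2)^{1/2}+\sqrt{\log n}\big)$.
\item[(b)] \cite[Theorems 2.5 and 2.7]{BBK} Suppose that $\sum_j\E Y_{ij}^2\le1$, $\E Y_{ij}^2\le\varkappa/n$ and $|Y_{ij}|\le1/\mathsf q$, where $\varkappa\geq1$ and $1\le\mathsf q\le n^{1/10}\varkappa^{-1/9}$. Then $\E\norm Y\le2+C\sqrt{\log n}/\mathsf q$. The nonbacktracking spectral radius is at least $1+\epsilon$ with probability at most $Cn^{3-c\mathsf q\log(1+\epsilon)}$.
\item[(c)] \cite[Lemma 4.1]{BBK} For real $y$ with $|y|>\max_{i,j}|Y_{ij}|$, put $\mathsf E(y)_{ij}:=yY_{ij}/(y^2-Y_{ij}^2)$, and let $\mathsf M(y)$ be diagonal with entries $1+\sum_jY_{ij}^2/(y^2-Y_{ij}^2)$. Then $y$ is an eigenvalue of the nonbacktracking matrix if and only if $\mathsf M(y)-\mathsf E(y)$ is singular.
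\end{itemize}
\end{lemma}

The last lemma is a Rosenthal inequality with an adjustable constant, in the spirit of Pinelis \cite{Pin}. The small coefficient of its last term is what closes the recursion in Theorem \ref{thm:moment}.

\begin{lemma}\label{lem:rosenthal}
Let $Z_j$ be independent centered Bernoulli$(p_j)$ variables. Let $y_j$ be deterministic column vectors in a real Euclidean space, and put $Q:=\sum_jp_jy_jy_j^T$. For even $r\geq4$ and $1\le L\le r$,
\[
\Big\|\sum_jZ_jy_j\Big\|_{L^r}\le Ce^{L/2}\big(\sqrt{\tr Q}+\sqrt{r\norm Q}\big)+C\frac rL\Big(\sum_jp_j\norm{y_j}^r\Big)^{1/r},
\]
where $C$ is an absolute constant.
\end{lemma}
\begin{proof}
Suppose first that the $y_j$ are scalars, and put $\mu_l:=\sum_jp_j|y_j|^l$. We have $\E|Z_j|^l\le p_j$ for $l\geq2$. Expanding the $r$th power gives, for every $x>0$,
\[
\E\Big(\sum_jZ_jy_j\Big)^r\le r!\,x^{-r}\exp\Big(\sum_{l=2}^r\frac{\mu_lx^l}{l!}\Big).
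\]
Take the largest $x$ such that $\mu_lx^l\le re^{-L}L^l$ for both $l=2$ and $l=r$. By H\"older's inequality, the same bound holds for all $l$ in between. The exponent is then at most $r$, and
\[
\Big\|\sum_jZ_jy_j\Big\|_{L^r}\le\frac{er}x\le e^{1+L/2}\sqrt{r\mu_2}+e^2\frac rL\mu_r^{1/r}.
\]

For vectors, apply this to $\ip{y_j}{\mathsf g}$, where $\mathsf g$ is an independent standard Gaussian vector, and take the $L^r$ norm in $\mathsf g$. We have $\norm{\ip y{\mathsf g}}_{L^r}=c_r\norm y$ with $c_r\asymp\sqrt r$. Gaussian concentration gives $\norm{Q^{1/2}\mathsf g}_{L^r}\le\sqrt{\tr Q}+C\sqrt{r\norm Q}$. Dividing by $c_r$ proves the lemma.
\end{proof}

\end{document}
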